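\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{bekezdes}[equation]{}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\bP{\mathbb P}
\def\bM{\mathbb M}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\sfT}{{\mathsf T}}
\newcommand{\bfm}{{\mathbf m}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\pic}{{\rm Pic}}
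\newcommand{\gr}{{\rm gr}}
\newcommand{\crs}{{\rm cr}}
\newcommand{\Hom}{{\rm Hom}}

\title{A Brill--Noether theorem for generic surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tX$ be a resolution of a complex normal surface singularity, and let
$W_{l',k}\subset\pic^{l'}(\tX)$ be the set of line bundles with $h^1=k$.
We consider all graphs obtained from a rational graph by giving one vertex an
arbitrary arithmetic genus $g$. The corresponding curve may have nodes and cusps, so
rational homology sphere links occur for every $g$. For the generic analytic structure
we prove the analogues of the theorems of Griffiths--Harris, Gieseker,
Fulton--Lazarsfeld and Castelnuovo. We decide which $W_{l',k}$ are non--empty, we list
their irreducible components with their dimensions, and we show that the closures of
the components have the singularities of matrix Schubert varieties.
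\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
On a general smooth projective curve of genus $g$, line bundles with $h^0=a$ and
$h^1=b$ exist if and only if $ab\leq g$ \cite{GH}. They form a smooth variety of
codimension $ab$ \cite{Gi}. This variety is irreducible if $ab<g$ \cite{FL}, and for
$ab=g$ its points are counted by Castelnuovo's number. See \cite{ACGH} for an account.

\begin{bekezdes}
Nagy and N\'emethi \cite{NNI,NNIII} raised the corresponding problem for a resolution
$\tX$ of a normal surface singularity: describe, for a Chern class $l'$, the strata
$$W_{l',k}=\{\calL\in\pic^{l'}(\tX)\,:\,h^1(\tX,\calL)=k\}.$$
For rational homology sphere links the following is known. The least value of $h^1$ is
topological \cite{NNI}, and the values form an interval \cite{Na19}. L\'aszl\'o and Nagy
\cite{LN} asked for the largest value, and found it for weighted homogeneous germs.
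For generic germs one knows $p_g$ \cite{NNII}, the dimensions of the images of the
Abel maps \cite{NNdim}, and criteria for the existence of a $g^1_2$ \cite{Na20}.

The whole stratification was found in \cite{NNIII} for elliptic singularities, where
the closures of the strata are unions of affine subspaces. This corresponds to
curves of genus one. The aim of the present article is a theorem which corresponds to
curves of arbitrary genus.
\end{bekezdes}

\begin{bekezdes}
Take any rational resolution graph, and replace one of its curves by an irreducible
curve $C$ of arithmetic genus $g$, smooth or with nodes and ordinary cusps, keeping all
intersection numbers. We say that such a resolution has {\it rational shape}. For
example, $C$ can be the whole exceptional curve, with any negative self--intersection.
The graph can also have arbitrarily many branching vertices. If $C$ has $g$ cusps,
then the link is a rational homology sphere.

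Fix a nef Chern class $l'$. The order of vanishing along $C$ filters any
$\calL\in\pic^{l'}(\tX)$, and this produces line bundles $\calL_0,\calL_1,\ldots$ on
$C$. Their Euler characteristics $\chi_i$ are computed from the graph, see
\ref{ss:cycles}. We call two sequences $(a_i)_{i\geq 0}$, $(b_i)_{i\geq0}$ of
non--negative integers an {\it admissible pair} if
\begin{equation}\label{eq:adm}
a_i-b_i=\chi_i\quad\mbox{for all $i$},\qquad\mbox{and}\qquad
\textstyle\sum_i a_ib_i\leq g .
\end{equation}
For the generic analytic structure we prove the following (Theorem \ref{th:main}).

\vspace{1mm}

(a) $W_{l',k}\neq\emptyset$ if and only if $k=\sum_ib_i$ for some admissible pair.

(b) Each such pair contributes irreducible components of $W_{l',k}$ of dimension
$$p_g-\textstyle\sum_{i\leq j}a_ib_j ,$$
and there are no other components. The pair contributes exactly one component if
$\sum a_ib_i<g$, and an explicit Castelnuovo number of components if $\sum a_ib_i=g$.

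(c) The closure of each component is normal and has rational singularities.

\vspace{1mm}

Thus the two roles of the classical Brill--Noether number separate. Existence is
decided by $\sum_i a_ib_i$, and the codimension is $\sum_{i\leq j}a_ib_j$. Part (a)
answers the question of L\'aszl\'o and Nagy for these germs (Corollary \ref{cor:max}).
We also describe the finer stratification by the ranks of all the differentials of the
spectral sequence of the filtration (Theorem \ref{th:types}).
\end{bekezdes}

\begin{bekezdes}
The main tool is a family of Petri maps
$$\mu_j:\ \textstyle\bigoplus_i H^0(\calL_i)\otimes H^1(\calL_{i+j})^*\longrightarrow
\{\mbox{rational sections of }\omega_C(jC)\}\qquad (j\geq 0).$$
The map $\mu_0$ controls the Brill--Noether conditions on all the $\calL_i$
simultaneously, and the others control the extension of sections away from $C$. We show
that $\mu_0$ is injective, and that $\ker\mu_j$ injects under a first derivative in the
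direction normal to $C$. The second fact says that varying the analytic structure
supplies the directions which are missing from $\pic(\tX)$. This gives transversality.
Existence needs a separate argument, since $\pic^{l'}(\tX)$ is not compact in general.
For this we construct a line bundle for which all the $\mu_j$ are injective.

The specialization to rational curves with cusps of very different sizes is due to
Eisenbud and Harris \cite{EHa,EHb}. Our use of Newton polygons and tableaux follows their
ideas and the tropical versions in \cite{CDPR,JP}. Petri maps which couple several line
bundles appear in Pflueger's work on twice--marked curves \cite{Pf}, and Brill--Noether
loci of ribbons were studied by Chen \cite{Ch}.

We do not treat arbitrary graphs. Also, if $C$ is singular, we work on the resolution
in which its singular points are not blown up.
\end{bekezdes}

\begin{bekezdes}
Section \ref{s:prel} contains the filtration, the meaning of `generic', and some linear
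algebra. Section \ref{s:curves} proves the statements about the Petri maps. Section
\ref{s:model} presents the cohomology of line bundles on $\tX$ by block triangular
matrices. The stratifications are determined in section \ref{s:strat}, which ends with
examples.
\end{bekezdes}

\section{Preliminaries and notations}\label{s:prel}

\subsection{Notations regarding a resolution}
Let $\tX$ be a resolution of a complex normal surface singularity, with exceptional
curve $E=\cup_vE_v$, and put $p_g=h^1(\calO_{\tX})$. Let $\calS'$ be the Lipman cone, so
that $l'\in-\calS'$ means $(l',E_v)\geq0$ for all $v$. The space $\pic^{l'}(\tX)$ is a
torsor under $H^1(\calO_{\tX})/H^1(E,\Z)$. It equals $\pic^{l'}(Z)$ for a cycle $Z\gg0$,
hence it is a smooth algebraic variety of dimension $p_g$.

\begin{definition}
Let $C$ be a component of $E$ of arithmetic genus $g\geq1$. The pair $(\tX,C)$ has
{\it rational shape} if

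(i) $C$ has at worst nodes and ordinary cusps, and no other component passes through them;

(ii) the other components are smooth and rational, and $E$ has normal crossings away
from the singular points of $C$;

(iii) the intersection matrix is that of a rational graph.
\end{definition}

A {\it computation sequence} starts with one component, and passes from $y$ to $y+E_v$
when $(y,E_v)>0$. It ends at the fundamental cycle $Z_{min}$. By Laufer's criterion
\cite{La}, (iii) implies that $(y,E_v)=1$ at every step of every such sequence.

In the sequel $(\tX,C)$ has rational shape and $l'\in-\calS'$ is fixed. We write
$p_1,\ldots,p_\delta$ for the points where $C$ meets the other components, and
$N=\calO_C(-C)$, $e=\deg N>0$.

\subsection{The cycles $x_i$}\label{ss:cycles}
Following N\'emethi \cite{NOSZ}, let $x_i$ be the smallest effective cycle whose
$C$--coefficient is $i$ and which satisfies $(l'-x_i,E_v)\geq0$ for all $E_v\neq C$. It
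exists, since the set of such cycles is non--empty and closed under minimum. For
$\calL\in\pic^{l'}(\tX)$ put
\begin{equation}\label{eq:Li}
\calL_i=\calL(-x_i)|_C=\calL|_C\otimes N^i(-D_i),\qquad d_i=(l'-x_i,C),\qquad
\chi_i=d_i+1-g .
\end{equation}
Here $D_i=(x_i-iC)|_C$ is an effective divisor supported on the points $p_\alpha$.

\begin{lemma}\label{lem:xi}
(a) One has $x_0=0$ and $x_i+C\leq x_{i+1}$. The kernel of
$\calL(-x_i)/\calL(-x_{i+1})\to\calL_i$ is an iterated extension of sheaves
$\calO_{E_v}(-1)$ with $E_v\neq C$.

(b) $\chi_{i+j}\geq\chi_i-1$ for all $i,j\geq0$.

(c) The number $\chi_i$ and all the coefficients of $x_i$ tend to infinity with $i$.
\end{lemma}

\begin{proof}
{\it (a)} The first two claims follow from minimality. Start from $x=x_i+C$, and add
$E_v\neq C$ whenever $(l'-x,E_v)<0$. This process stays below $x_{i+1}$, hence it ends
there. Write $x=x_i+y$. At each step $(y,E_v)>(l'-x_i,E_v)\geq0$, so the cycles $y$ begin
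a computation sequence. Thus $(y,E_v)=1$ and $(l'-x,E_v)=-1$.

{\it (b)} For every $j$ there is an effective $y$ with $C$--coefficient $j$ such that
$(y,C)\leq1$, and $(y,E_v)\leq0$ for $E_v\neq C$. Indeed, take a computation sequence
which starts with $C$ and adds $C$ only when nothing else can be added. If $j>0$ is less
than the $C$--coefficient of $Z_{min}$, then the last term with coefficient $j$ has these
properties. For the other values of $j$ add a multiple of $Z_{min}$ to such a term or to
$0$. By minimality $x_{i+j}\leq x_i+y$, and the $C$--coefficients agree. Hence
$d_{i+j}\geq d_i-(y,C)\geq d_i-1$.

{\it (c)} Apply the last inequality to an effective $y$ with $(y,C)<0$ and $(y,E_v)=0$ for
$E_v\neq C$. This gives $\chi_i\to\infty$. Since $(x_i,E_v)$ is bounded above, the growth
of the $C$--coefficient propagates along the connected graph.
\end{proof}

We fix $I$ so large that $d_i\geq 2g-1$ for $i\geq I$, and that $Z=x_I$ satisfies
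$\pic(\tX)=\pic(Z)$. By the lemma and the theorem on formal functions
$H^1(\calL(-Z))=0$, so $H^1(\tX,\calL)=H^1(Z,\calL)$. An admissible pair has $b_i=0$ for
$i\geq I$. In particular, there are finitely many admissible pairs.

\subsection{The generic analytic structure}\label{ss:generic}
Let $\calM$ be the moduli stack of the triples $(C,(p_\alpha),N)$, where $C$ is an integral
curve of arithmetic genus $g$ with at worst nodes and ordinary cusps, the $p_\alpha$ are
$\delta$ distinct smooth points, and $N$ is a line bundle of degree $e$. It is smooth and
irreducible. Fixing the numbers of nodes and cusps divides it into irreducible strata.
The singular points can be deformed independently, so the {\it cuspidal stratum} ($g$
cusps) lies in the closure of every stratum. Thus an open substack which meets the
cuspidal stratum is dense in each stratum. Every triple comes from a resolution with the
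given graph, by plumbing and Grauert's contraction criterion.

The triple does not determine $\tX$. Choose a smooth point $p$ of $E$ lying on $C$, and
local coordinates $(u,y)$ at $p$ with $C=\{y=0\}$. For a large integer $R$ let $\sfT$ be the
vector space of the expressions
$$\tau=\textstyle\sum_{j=1}^{I-1}\tau_j(u)\,y^j,\qquad
\tau_j\in\C\langle u^{-1},\ldots,u^{-R}\rangle .$$
Let $\tX_\tau$ be obtained by cutting out a bidisc around $p$, and gluing it back by
$\sigma_\tau(u,y)=(u,y(1+\tau))$. It resolves a singularity with the same graph and the
same triple, and $\tX_0=\tX$.

\begin{definition}
A statement holds for the {\it generic analytic structure} if there is an open
$\calU\subset\calM$, dense in each stratum, with the following property. For every $\tX$
whose triple lies in $\calU$, the statement holds for $\tX_\tau$ for all $\tau$ in a dense
Zariski open subset of $\sfT$. (The open sets may depend on $l'$.)
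\end{definition}

\subsection{Filtered linear maps}\label{ss:linalg}
Let $P$ and $Q$ be finite dimensional vector spaces with decreasing filtrations, whose
levels are $0,\ldots,I-1$. Let $\bM$ be the space of the filtered maps $A:P\to Q$. The
product $G$ of the two groups of filtered automorphisms acts on $\bM$.

By Gaussian elimination, in suitable bases adapted to the filtrations $A$ is a partial
matching. Each basis vector of $P$ is sent either to zero or to a basis vector of $Q$, its
{\it partner}, and distinct vectors have distinct partners. We say that the partner of an
unmatched vector of $P$ has level $\infty$, and that the partner of an unmatched vector of
$Q$ has level $-\infty$. For $s<t$ let $m_{st}$ be the number of pairs of partners with
levels $s$ in $P$ and $t$ in $Q$. The collection $\bfm=(m_{st})$ is the {\it type} of $A$.

For finite $s,t$ the number $m_{st}$ is the rank of a differential in the spectral
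sequence of $A$, while $m_{s,\infty}$ and $m_{-\infty,t}$ are the dimensions of the graded
pieces of $\ker A$ and ${\rm coker}\,A$. So the type is well defined, and the maps of type
$\bfm$ form one $G$--orbit $O_\bfm$. The kernel and the cokernel of $\gr^iA$ have dimensions
\begin{equation}\label{eq:ab}
a_i=\textstyle\sum_tm_{it},\qquad b_i=\sum_sm_{si}.
\end{equation}
The type is {\it split} if $m_{st}=0$ for all finite $s,t$. One has
$\dim{\rm coker}\,A\leq\sum b_i$, with equality exactly for the split types.

Let $v\in P$ and $w\in Q$ be basis vectors of levels $s\leq t$, and let
$E_{wv}\in\bM$ be the elementary map $v\mapsto w$. We call $(v,w)$ a {\it crossing} if the
partner of $v$ has level $>t$ and the partner of $w$ has level $<s$. Multiplying $A$ by
elementary filtered endomorphisms on either side, one sees that the tangent space of
$O_\bfm$ is spanned by those $E_{wv}$ for which $(v,w)$ is not a crossing. Therefore
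$O_\bfm$ has codimension
\begin{equation}\label{eq:cr}
\crs(\bfm)=\sum_{s'<s\leq t<t'}m_{s't}\,m_{st'} .
\end{equation}
For a split type this equals $\sum_{i\leq j}a_ib_j$.

The closure of $O_\bfm$ is irreducible and stable under a product of two Borel subgroups,
that is, it is a matrix Schubert variety. Such varieties are normal and Cohen--Macaulay,
with rational singularities \cite{Fu,Ra}.

\begin{lemma}\label{lem:split}
Assume that the indices $\chi_i=\dim\gr^iP-\dim\gr^iQ$ satisfy Lemma \ref{lem:xi}(b). Let
$\bM(k)\subset\bM$ be the set of the maps with $k$--dimensional cokernel. Then each split
orbit in $\bM(k)$ is open in $\bM(k)$, and their union is dense.
\end{lemma}

\begin{proof}
The $b_i$ are upper semicontinuous, and $\sum b_i\geq k$ on $\bM(k)$. This gives openness.

Assume that $m_{st}>0$ for some finite $s<t$. If $b_s=a_t=0$, then $\chi_s\geq1$ and
$\chi_t\leq-1$, which is excluded. If $b_s>0$, there is a crossing $(v,w)$ inside the level
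$s$ with $v$ matched. If $a_t>0$, there is one inside the level $t$ with $w$ matched. In both
cases $A+\lambda E_{wv}$ is obtained from $A$ by a row or a column operation, so this line
lies in $\bM(k)$. It is not tangent to $O_\bfm$. Hence $O_\bfm$ lies in the closure of a
larger orbit in $\bM(k)$, and we can iterate.
\end{proof}

\section{Line bundles on $C$. The Petri maps}\label{s:curves}

\subsection{The statement}
In this section the indices satisfy $0\leq i<I$. For a triple in $\calM$ let
$\overline J$ be the compactified Jacobian, which parametrizes the torsion free sheaves
$F$ of rank one with $\chi(F)=\chi_0$. As in (\ref{eq:Li}) put
$$F_i=F\otimes N^i(-D_i),\qquad V_i=H^0(F_i),\qquad
V'_i=\Hom(F_i,\omega_C)=H^1(F_i)^* .$$
For $j\geq0$ we define two maps
$$\mu_j,\ \gamma_j:\ \textstyle\bigoplus_iV_i\otimes V'_{i+j}\longrightarrow
H^0(\omega_C\otimes N^{-j}(D_I)).$$
On the $i$--th summand $\mu_j$ is the multiplication, and $\gamma_j$ is $i$ times the
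multiplication. The image of $\mu_0$ lies in $H^0(\omega_C)$.

For non--negative sequences with $a_i-b_i=\chi_i$, let $Y(a)$ be the set of the line
bundles $F$ with $h^0(F_i)=a_i$ for all $i$. Put
$$\rho(a)=g-\sum_ia_ib_i,\qquad
\mathfrak c(a)=g!\,\prod_i\prod_{n=0}^{a_i-1}\frac{n!}{(b_i+n)!}\,.$$

\begin{theorem}\label{th:curves}
There is an open $\calU\subset\calM$, dense in each stratum, over which the following
facts hold.

(a) $\mu_0$ is injective for every $F\in\overline J$.

(b) $\ker\mu_j\cap\ker\gamma_j=0$ for every $F\in\overline J$ and every $j\geq1$.

(c) $Y(a)\neq\emptyset$ if and only if $\rho(a)\geq0$. In this case $Y(a)$ is smooth of
dimension $\rho(a)$. It is irreducible if $\rho(a)>0$, and it has $\mathfrak c(a)$ points if
$\rho(a)=0$.

(d) All the maps $\mu_j$ are injective on a dense open subset $Y(a)^\circ$ of $Y(a)$.
\end{theorem}

By \ref{ss:generic} it is enough to obtain each property on an open substack which meets
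the cuspidal stratum. The proof takes the rest of this section.

\subsection{Rational cuspidal curves}\label{ss:cusp}
For $q=(q_1,\ldots,q_g)$ put $z_r=q_rq_{r+1}\cdots q_g$, and put $p_\alpha=\alpha$. When
these points are distinct and non--zero, let $C_q$ be the curve obtained from $\bP^1$ by
creating cusps at $z_1,\ldots,z_g$. For $c\in(\bP^1)^g$ let $F(d,c)$ be the subsheaf of
$\calO_{\bP^1}(d\cdot\infty)$ defined by
\begin{equation}\label{eq:cusp}
z_rf'(z_r)=c_rf(z_r)\qquad(1\leq r\leq g).
\end{equation}
For $c_r=\infty$ this means $f(z_r)=0$. The map $c\mapsto F(d_0,c)$ is a bijective morphism
$(\bP^1)^g\to\overline J$, and tensoring by a line bundle adds the parameters. We fix an
irrational number $\nu$ and take $N=F(e,(\nu,\ldots,\nu))$.

Let $F=F(d_0,c)$, and let $\pi_i$ be the polynomial with divisor of zeros $D_i$ and
$\pi_i(0)=1$. Write the elements of $V_i$ as $\pi_if$, and those of $V_i'$ as
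$\pi_i^{-1}h\,dz/\prod_r(z-z_r)^2$. A form with double poles at the cusps is a section of
$\omega_C$ if and only if its residues vanish. It follows that $V_i$ and $V_i'$ are
identified with the spaces of the polynomials $f$ and $h$, of degrees at most $d_i$ and
$2g-2-d_i$ respectively, which satisfy (\ref{eq:cusp}) with the parameters
$$c_{i,r}=c_r+i\nu-z_r\frac{\pi_i'(z_r)}{\pi_i(z_r)},\qquad
c'_{i,r}=\sum_{s\neq r}\frac{2z_r}{z_r-z_s}-c_{i,r}.$$

\begin{bekezdes}\label{bek:red} {\bf Reductions.}
Let $K$ be the field of Puiseux series in $\varepsilon$, with $|\varepsilon|<1$, and take
$q=(\varepsilon,\ldots,\varepsilon)$. This is a $K$--point of the cuspidal stratum, and
$|z_1|<\cdots<|z_g|<1$.

The {\it reduction at $r$} of a non--zero tuple of polynomials in $z,w$ over $K$ is
obtained as follows. We substitute $z=z_r\zeta$ and $w=z_r\eta$, divide the whole tuple by a
coefficient of maximal absolute value, and pass to the residue field $\C$. The reductions
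of the elements of a vector space $V$ of polynomials span a space $\overline V$ of the same
dimension. Every $\pi_i$ reduces to $1$, and the reductions of the parameters in
$\bP^1(\C)$ are
$$\bar c_{i,r}=\bar c_r+i\nu,\qquad \bar c'_{i,r}=2r-2-\bar c_{i,r}.$$
We call $i$ {\it special at $r$} if these are integers. Since $\nu$ is irrational, at most
one index is special at $r$.

The reductions of $V_i$ and $V_i'$ lie in the spaces
$H_c=\{f\in\C[\zeta]:f'(1)=cf(1)\}$, with $c=\bar c_{i,r}$ and $c=\bar c'_{i,r}$
respectively. The space $H_c$ has the following basis $\{e_n\}_{n\geq0}$. If $c=\infty$,
then $e_n=\zeta^n(1-\zeta)$. Otherwise
$$e_n=\begin{cases}
(n+1-c)\zeta^n-(n-c)\zeta^{n+1}&\mbox{if }n\neq c-1,\,c,\\
\zeta^{c-1}+\zeta^{c+1}&\mbox{if }n=c-1,\\
\zeta^c&\mbox{if }n=c.\end{cases}$$
The order of $e_n$ at $0$ is $n$, and the degrees of the $e_n$ are pairwise distinct.
Moreover $\deg e_n\geq n+1$ unless $n=c$.
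\end{bekezdes}

\subsection{The kernel of $\mu_j$}
We work at the $K$--point. An element of the source of $\mu_j$ is a tuple
$\xi=(\xi_i(z,w))_i$ of polynomials. It lies in $\ker\mu_j$ if and only if
$\sum_i(\pi_i/\pi_{i+j})(z)\,\xi_i(z,z)=0$. In this case every reduction satisfies
$\sum_i\bar\xi_i(\zeta,\zeta)=0$.

\begin{lemma}\label{lem:key}
Let $0\neq\xi\in\ker\mu_j$. Then $j\geq1$, and there exist $r$ and an index $i$ special at
$r$ with the following property. Put $c=\bar c_{i,r}$ and $c'=2r-2-c$. The reduction of
$\xi$ at $r$ has exactly two non--zero components,
$$\bar\xi_i=\zeta^c\,h(\eta)\qquad\mbox{and}\qquad\bar\xi_{i-j}=f(\zeta)\,\eta^{c'},$$
where $h\in\overline{V'_{i+j}}$ has order $c'$ and $f\in\overline{V_{i-j}}$ has order $c$.
\end{lemma}

\begin{proof}
Let $\lambda_r$ and $\Lambda_r$ be the lowest and the highest total degree occurring in the
reduction at $r$. Let $\|\xi\|_n$ be the largest absolute value of a coefficient of $\xi$ of
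total degree $n$. Then $\lambda_r$ and $\Lambda_r$ are the extreme values of $n$ at which
$\|\xi\|_n|z_r|^n$ is maximal. Hence $\Lambda_r\leq\lambda_{r+1}$. By Lemma \ref{lem:xi}(b)
$$\Lambda_g\leq d_i+2g-2-d_{i+j}\leq2g-1$$
for some $i$. Take the first $r$ with $\Lambda_r\leq2r-1$. Then $\lambda_r\geq2r-2$.

Expand the components of the reduction at $r$ in the products $e_n(\zeta)e_{n'}(\eta)$ of
the appropriate bases. Within one component, distinct products have distinct lowest
monomials and distinct highest monomials. So every product which occurs satisfies
$$n+n'\geq2r-2,\qquad\deg e_n+\deg e_{n'}\leq2r-1 .$$
Hence one of its factors is a monomial. Thus some $i$ is special at $r$, and the product is
either $\zeta^ce_{n'}(\eta)$ in the component $i$, or $e_n(\zeta)\eta^{c'}$ in the component
$i-j$.

In the first case $c'\leq n'\leq\deg e_{n'}\leq c'+1$. The parameter of the second factor is
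$c'-j\nu\neq c'+1$, so $n'=c'$. Similarly $n=c$ in the second case. So at most two products
occur, and for $j=0$ they coincide. A single product does not vanish on the diagonal.
Hence $j\geq1$ and both occur. Finally, each $\bar\xi_k$ lies in
$\overline{V_k}\otimes\overline{V'_{k+j}}$, which locates $f$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curves}(a)--(b)]
At the $K$--point, {\it (a)} is contained in Lemma \ref{lem:key}. If in that lemma
$\gamma_j(\xi)=0$ too, then both $\bar\xi_i+\bar\xi_{i-j}$ and
$i\bar\xi_i+(i-j)\bar\xi_{i-j}$ vanish on the diagonal. Then so does $\bar\xi_i$, which is
false. This gives {\it (b)} at the $K$--point.

The subset of $\calM$ where {\it (a)} or {\it (b)} fails is constructible. It is also stable
under specialization. Indeed, over a discrete valuation ring the sheaf $F$ extends to a flat
family of torsion free sheaves. The modules $H^0(F_i)$ and $\Hom(F_i,\omega)$ are free, and
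their reductions inject into the corresponding spaces of the special fibre. So a primitive
relation reduces to a non--zero relation. Hence the subset is closed.
\end{proof}

\subsection{Line bundles associated with tableaux}
Fix an admissible pair. Its {\it boxes} are the triples $(i,n,n')$ with $0\leq n<a_i$ and
$0\leq n'<b_i$. A {\it tableau} is an injective map $T$ from the set of boxes to
$\{1,\ldots,g\}$, which is increasing in $n$ and in $n'$. For $0\leq n<a_i$, respectively
$0\leq n'<b_i$, put
$$o_r(i,n)=r-1+n-\#\{m':T(i,n,m')<r\},$$
$$o'_r(i,n')=r-1+n'-\#\{m:T(i,m,n')<r\}.$$

\begin{lemma}\label{lem:exist}
For each tableau $T$ there is a holomorphic germ $q\mapsto c^T(q)\in\C^g$ at $q=0$ such that
$F^T=F(d_0,c^T(q))$ satisfies $h^0(F^T_i)\geq a_i$ for all $i$, and
$$c^T_r(0)=\begin{cases}r-1+n-n'-i\nu&\mbox{if }r=T(i,n,n'),\\
1/2&\mbox{if $r$ is not a value of $T$}.\end{cases}$$
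\end{lemma}

\begin{proof}
If $a_ib_i=0$, the inequality follows from Riemann--Roch. For the other $i$, and for
$0\leq n<a_i$, let $R_{i,n}=\{T(i,n,n'):0\leq n'<b_i\}$. We look for elements of $V_i$ of
the form
$$f_{i,n}=z^n\prod_{s\notin R_{i,n}}(1+\beta_{i,n,s}\,z/z_s).$$
They are linearly independent, and their degrees are at most $n+g-b_i\leq d_i$. Set
$c_r=1/2$ if $r$ is not a value of $T$. The other $c_r$ and all the $\beta_{i,n,s}$ are
unknowns, and the conditions (\ref{eq:cusp}) read
\begin{equation}\label{eq:system}
n+\sum_{s\notin R_{i,n}}\frac{\beta_{i,n,s}z_r}{z_s+\beta_{i,n,s}z_r}
+z_r\frac{\pi_i'(z_r)}{\pi_i(z_r)}=c_r+i\nu\qquad\mbox{for all $i,n,r$}.
\end{equation}
If all $\beta\neq0,-1$, these equations are regular at $q=0$. There they become
$$c_r+i\nu-o_r(i,n)=\begin{cases}0&\mbox{if }r\in R_{i,n},\\
\beta_{i,n,r}/(1+\beta_{i,n,r})&\mbox{if }r\notin R_{i,n}.\end{cases}$$
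The equations of the first kind give the stated values of $c_r$, one equation for each
unknown. Those of the second kind determine $\beta_{i,n,r}\neq0,-1$, provided that the left
hand side is neither $0$ nor $1$. This side is an integer only if $r=T(i,m,m')$ for some
$m\neq n$. Since $T$ is increasing, it is then $\geq2$ for $n<m$, and $\leq-1$ for $n>m$.
The Jacobian matrix is triangular and invertible, and the implicit function theorem applies.
\end{proof}

\begin{lemma}\label{lem:orders}
At the $K$--point one has $F^T\in Y(a)$. The orders of the non--zero elements of the
reductions of $V_i$ and $V_i'$ at $r$ are the numbers $o_r(i,n)$ and $o'_r(i,n')$
respectively.
\end{lemma}

\begin{proof}
Fix $i$, and put $V=V_i$, $a'=\dim V\geq a_i$, $b'=a'-\chi_i$. We may assume that $a'>0$.
For a finite set $J$ of integers let $\Sigma J$ be the sum of its elements. Let $O_r$ be the
set of orders, and $\Delta_r$ the set of degrees, of the reduction $\overline V$ at $r$.

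Let $v_J$ be the Pl\"ucker coordinates of $V$ in the basis of monomials. The non--zero
coordinates of $\overline V$ are those for which $|v_J||z_r|^{\Sigma J}$ is maximal. Among
these sets $J$, the set $O_r$ is the only one with minimal sum, and $\Delta_r$ is the only
one with maximal sum. Therefore $\Sigma\Delta_r\leq\Sigma O_{r+1}$, and equality implies
$\Delta_r=O_{r+1}$.

Next expand $\bigwedge^{a'}\overline V$ in the wedges $\bigwedge_{n\in J}e_n$. The set
$J=O_r$ occurs, and all other sets which occur have larger sum. Moreover
$\Sigma\Delta_r$ is the maximum of $\sum_{n\in J}\deg e_n$ over the sets which occur. Put
$\epsilon_r=1$ if $i$ is special at $r$, and $\epsilon_r=0$ otherwise. Then
$\sum_{n\in J}\deg e_n\geq\Sigma J+a'-\epsilon_r$. Hence
$$\Sigma\Delta_r\geq\Sigma O_r+a'-\epsilon_r .$$
In case of equality $\overline V$ is spanned by the $e_n$ with $n\in O_r$, and $\Delta_r$ is
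obtained from $O_r$ by adding $1$ to every element different from $\bar c_{i,r}$.

By Lemma \ref{lem:exist}, $\sum_r\epsilon_r=a_ib_i$. Adding the inequalities we get
$$a'(g-b')=a'(d_i+1-a')\geq\Sigma\Delta_g-\Sigma O_1\geq a'g-a_ib_i .$$
So $a'b'\leq a_ib_i$, and therefore $a'=a_i$. Thus all the inequalities are equalities, and
$O_1=\{0,\ldots,a_i-1\}$. If $r=T(i,n,n')$, then $\bar c_{i,r}=o_r(i,n)$, so the formula for
$O_r$ follows by induction on $r$. The argument for $V_i'$ is the same, with
$\bar c'_{i,r}=o_r'(i,n')$.
\end{proof}

\begin{lemma}\label{lem:good}
There is a tableau $T$ such that, at the $K$--point, all the maps $\mu_j$ of $F^T$ are
injective.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:xi}(b), for each $x\in\Z$ there is $\theta(x)\in\frac12+\Z$ such that
$\chi_i\leq x$ for $i<\theta(x)$, and $\chi_i\geq x$ for $i>\theta(x)$. Order the boxes
lexicographically by $(n,n')$. For fixed $(n,n')$ order them by decreasing
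$|i-\theta(n-n')|$, with ties broken arbitrarily. Let $T$ number the boxes in this order.

Assume that $\ker\mu_j\neq0$, and take $r$ and $i$ from Lemma \ref{lem:key}. Then
$r=T(i,n,n')$ for some box. Put $x=n-n'$, so that $c=r-1+x$ and $c'=r-1-x$. By Lemmas
\ref{lem:key} and \ref{lem:orders} there are $m<a_{i-j}$ and $m'<b_{i+j}$ with
$$o_r(i-j,m)=r-1+x,\qquad o'_r(i+j,m')=r-1-x .$$

Assume first that $i>\theta(x)$, and put $k=i+j$. The boxes $(k,\cdot,\cdot)$ with number
$<r$ are exactly those whose last two coordinates are lexicographically $\leq(n,n')$. Hence
$$-x=\begin{cases}m'-\min(n+1,a_k)&\mbox{if }m'\leq n',\\
m'-\min(n,a_k)&\mbox{if }m'>n'.\end{cases}$$
In both cases the minimum has to be $a_k$. So $x=a_k-m'>\chi_k$, which contradicts
$k>\theta(x)$.

Assume now that $i<\theta(x)$, and put $k=i-j$. The boxes $(k,\cdot,\cdot)$ with number $<r$
have the same description. So $x$ equals $m-b_k$, or $m-\min(n'+1,b_k)$, or $m$, according as
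$m<n$, $m=n$ or $m>n$. This is possible only if $x=m-b_k$. Then $x<\chi_k$, which contradicts
$k<\theta(x)$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{th:curves}}
We use three classical facts.

(1) The compactified Jacobians form a proper flat family over $\calM$. Its fibres are
integral local complete intersections of dimension $g$ \cite{AIK,AK}.

(2) Let $\mathcal A\to\mathcal B$ be a map of vector bundles on an irreducible projective
variety, with $\mathcal A^*\otimes\mathcal B$ ample. Then every degeneracy locus of positive
expected dimension is connected \cite{FL}.

(3) For smooth $C$, the locus $\{h^0\geq a_i\}\subset\pic^{d_i}(C)$ is a degeneracy locus of
such a map, of expected codimension $a_ib_i$. If it has this codimension, its class is
$\Theta^{a_ib_i}\prod_{n<a_i}n!/(b_i+n)!$, and $\Theta^g=g!$ \cite[Ch.~VII]{ACGH}.

\begin{proof}[Proof of (c)]
Let $\calU$ be the open substack where {\it (a)} and {\it (b)} hold. If $F\in Y(a)$, then
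{\it (a)} gives $\sum a_ib_i\leq g$. Assume now that $\rho=\rho(a)\geq0$, and let
$\overline Y\subset\overline J$ be the determinantal subscheme $\{h^0(F_i)\geq a_i\mbox{ for
all }i\}$.

Locally the cohomology of each $F_i$ is computed by a matrix. The derivative of these
matrices along the action of $\pic^0(C)$ is the cup product
$H^1(\calO_C)\to\bigoplus_i\Hom(H^0(F_i),H^1(F_i))$. It is dual to $\mu_0$, hence onto. So
on every $\pic^0(C)$--orbit the tuple of matrices is transversal to the rank strata. There
are finitely many orbits (they correspond to the partial normalizations), and those of
non--invertible sheaves have dimension $<g$. Thus $Y(a)$ is smooth of dimension $\rho$, and
$\dim(\overline Y\setminus Y(a))<\rho$.

Every component of $\overline Y$ has dimension $\geq\rho$. So $\overline Y$ has the expected
dimension, it is Cohen--Macaulay and reduced, and $Y(a)$ is dense in it. For the same reason
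the total space of the schemes $\overline Y$ is Cohen--Macaulay, hence flat over $\calU$. It
is proper over $\calU$, and non--empty by Lemma \ref{lem:exist}. Therefore all the geometric
fibres are non--empty and have the same number of connected components.

If $\rho=0$, this number is $\mathfrak c(a)$ by (3). Let $\rho>0$. For smooth $C$ impose the
conditions $h^0(F_i)\geq a_i$ one at a time. By transversality each partial intersection is
normal, so by (2), (3) and induction it is irreducible. Hence $\overline Y$ is connected for
every triple in $\calU$. For a triple in the cuspidal stratum, the preimage of $\overline Y$
under the homeomorphism $(\bP^1)^g\to\overline J$ is normal, again by transversality. So
$\overline Y$ is integral. In a proper flat family this is an open condition.
\end{proof}

\begin{proof}[Proof of (d)]
The injectivity of all the $\mu_j$ is an open condition on the family of the varieties
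$Y(a)$. By Lemma \ref{lem:good} it holds at a point over the cuspidal stratum. If
$\rho>0$, then flatness and irreducibility finish the proof.

Let $\rho=0$. The sets $Y(a)$ form a finite \'etale cover of $\calU$, of degree
$\mathfrak c(a)$. It is enough to show that its pull--back to the open set of those $q$ for
which $C_q$ lies in $\calU$ is irreducible. By the hook formula there are $\mathfrak c(a)$
tableaux, and $c^T(0)$ determines $T$. So the $F^T$ are all the sheets near $q=0$. Any two
tableaux are connected by exchanges of two consecutive numbers. Hence it is enough to show
that $F^T$ and $F^{T'}$ lie on the same component, when $T'$ is obtained by exchanging
$r=T(i,n,n')$ and $r+1=T(k,m,m')$.

Put $A=r-1+n-n'-i\nu$ and $B=r-1+m-m'-k\nu$. Since the exchange is allowed,
$A-B\neq0,\pm1$. In each polynomial $f$ of Lemma \ref{lem:exist} multiply together the factors
with $s\in\{r,r+1\}$. Take the coefficients of this product, as a polynomial in
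$z/z_{r+1}$, as new unknowns. Then the system (\ref{eq:system}) is the same for $T$ and for
$T'$. Let $\mathcal Y$ be its variety of solutions over $\{q_r\neq0\}$.

Now set $q_s=0$ for all $s\neq r$. The equations at the other cusps are solved by constants,
which are the same for $T$ and $T'$. For $f_{i,n}$ and $f_{k,m}$ the product is linear, and
with $\varphi(x)=x/(1-x)$ their equations at $z_r$ and $z_{r+1}$ amount to
$$\varphi(c_r-A)=q_r\,\varphi(c_{r+1}-A),\qquad\varphi(c_r-B)=q_r\,\varphi(c_{r+1}-B).$$
Since $\varphi(1-x)=1/\varphi(x)$, they have the one--parameter family of solutions
$$c_r=x,\qquad c_{r+1}=A+B+1-x,\qquad q_r=\varphi(x-A)\,\varphi(x-B).$$
By the uniqueness in the implicit function theorem, this is the branch of $T$ for $x$ near
$A$, and the branch of $T'$ for $x$ near $B$. For each remaining $f$ the product is quadratic.
Its two coefficients satisfy two linear equations, which are uniquely solvable along these
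branches. So they are rational functions of $x$.

We have found an irreducible curve in $\mathcal Y$ which contains points of both branches
with small $q_r\neq0$. At such points $\mathcal Y$ is \'etale over the space of the $q$'s, so
only one component passes through them. Hence the two branches lie on the same component.
\end{proof}

\section{Line bundles on $\tX$. A matrix model}\label{s:model}

In this section the triple of $\tX$ lies in the open substack $\calU$ of Theorem
\ref{th:curves}.

\subsection{The construction}
We use the coordinates of \ref{ss:generic}. The rings
$$\calR=\C[[u]][y]/(y^I)\ \subset\ \calK=\C((u))[y]/(y^I)$$
are filtered by the powers of $y$. Take $\calL\in\pic^{l'}(\tX)$ with a trivialization near
$p$. Let $M$ be the space of the algebraic sections of $\calL|_Z$ over $E\setminus p$,
filtered by the subsheaves $\calL(-x_i)/\calL(-Z)$. By Lemma \ref{lem:xi}(a) these sheaves
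have no $H^1$ on $E\setminus p$, and $\gr^iM=H^0(C\setminus p,\calL_i)$. So $M$ is a subspace
of $\calK$ with the induced filtration, and the filtered complex $M\to\calK/\calR$ computes
the cohomology of $\calL|_Z$.

Choose $m>0$ with $d_i+m\geq2g-1$ for all $i$. Then $M\to\calK/u^{-m}\calR$ is onto on each
graded piece. Let $P$ be its kernel, choose a filtered decomposition $M=P\oplus M'$, and put
$Q=u^{-m}\calR/\calR$.

For $w,\tau\in\sfT$ consider the automorphism $\Phi=\exp(w)\circ\sigma_\tau^*$ of the vector
space $\calK$. It induces the identity on $\gr\,\calK$. Regluing $\calL$ by $\Phi$ gives a
line bundle $\calL_{w,\tau}$ on $\tX_\tau$, for which $M$ is replaced by $\Phi(M)$. It has
the same restrictions $\calL_i$ to $C$. For fixed $\tau$ the bundles $\calL_{w,\tau}$ fill a
fibre of $\pic^{l'}(\tX_\tau)\to\pic^{d_0}(C)$, by an affine map in $w$. Indeed, the
vanishing on $E\setminus p$ used above, applied with $l'=0$, shows that for large $R$ the
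cocycles $u^{-n}y^j$ in $\sfT$ span the kernel of $H^1(\calO_{\tX_\tau})\to H^1(\calO_C)$.

Let ${\rm pr}_\Phi$ be the projection of $\calK=\Phi(M')\oplus u^{-m}\calR$ onto the second
summand. Then the filtered map
$$A:P\to Q,\qquad A(v)={\rm pr}_\Phi(\Phi v)\ \ {\rm mod}\ \calR,$$
computes the cohomology of $\calL_{w,\tau}|_Z$ with its filtration. In particular
${\rm coker}\,A=H^1(\tX_\tau,\calL_{w,\tau})$. The map $\gr^iA$ is independent of $(w,\tau)$,
and its kernel and cokernel are $H^0(\calL_i)$ and $H^1(\calL_i)$.

All the choices can be made algebraically when $\calL$ varies in a sufficiently small affine
\'etale chart $S$ of $\pic^{l'}(Z)$. Finitely many charts suffice. In this way we get
morphisms
$$A:S\times\sfT\times\sfT\to\bM,\qquad(\calL,w,\tau)\mapsto A(\calL,w,\tau).$$
For fixed $\tau$ the maps $S\times\sfT\to\pic^{l'}(\tX_\tau)$ are submersions whose images
cover the target.

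\subsection{Transversality}

\begin{proposition}\label{prop:trans}
(a) The morphism $A$ is transversal to all the $G$--orbits.

(b) Fix $\calL\in S$ with $\calL|_C\in Y(a)$, and let $\bfm$ be any type satisfying
(\ref{eq:ab}). The set of the pairs $(w,\tau)$ with $A(\calL,w,\tau)\in O_\bfm$ is
non--empty and irreducible, of codimension $\crs(\bfm)-\sum a_ib_i$.

(c) If $\calL|_C\in Y(a)^\circ$, then for every fixed $\tau$ the same holds for the set of the
$w$ with $A(\calL,w,\tau)\in O_\bfm$.
\end{proposition}

\begin{proof}
Fix $\calL$. Let $\Phi$ and $\Phi'$ belong to parameters which agree in the orders $<j$, and
which differ by $(w_j,\tau_j)$ in the order $j$. Then $\Phi'-\Phi$ raises the level by $j$,
and on $\gr^i$ it induces the multiplication by $(w_j+i\tau_j)y^j$. For $v\in P$ of level $i$
write ${\rm pr}_\Phi(\Phi v)=\Phi(v-v')$ with $v'\in M'$. The level of $v'$ is $>i$, and
$${\rm pr}_{\Phi'}(\Phi'v)-{\rm pr}_\Phi(\Phi v)={\rm pr}_{\Phi'}\big((\Phi'-\Phi)(v-v')\big).$$
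So the difference of the two maps $A$ raises the level by $j$. Its leading term sends $v$ to
the projection of $(w_j+i\tau_j)y^jv$. This term is linear in $(w_j,\tau_j)$, and independent
of the other parameters.

Choose gradings which split the filtrations of $P$ and $Q$. Let $\bM_\calL$ be the affine
space of the filtered maps which have the same associated graded as $A(\calL,0,0)$. Consider
$$\Psi(\phi,\psi,w,\tau)=(1+\psi)\,A(\calL,w,\tau)\,(1+\phi)\in\bM_\calL,$$
where the endomorphisms $\phi$ and $\psi$ strictly raise the level. By the previous paragraph,
the component of degree $j\geq1$ of $\Psi$ has the form
$$\ell_j(\phi_j,\psi_j,w_j,\tau_j)+(\mbox{a polynomial in the variables of degree}<j),$$
with $\ell_j$ linear. Modulo the contribution of $\phi_j$ and $\psi_j$, the target of
$\ell_j$ is $\bigoplus_i\Hom(H^0(\calL_i),H^1(\calL_{i+j}))$. This is dual to the source of
$\mu_j$. By Serre duality an element $\xi$ of this source pairs with the image of
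$(w_j,\tau_j)$ to
$${\rm Res}_p\big(w_j\,\mu_j(\xi)+\tau_j\,\gamma_j(\xi)\big).$$
Since $R$ is large, this vanishes for all $w_j,\tau_j$ only if $\mu_j(\xi)=\gamma_j(\xi)=0$. By
Theorem \ref{th:curves}(b) every $\ell_j$ is onto. So, after a triangular change of variables,
$\Psi$ is a linear projection onto $\bM_\calL$. If all the $\mu_j$ are injective, the same is
true with $\tau$ fixed.

The set $O_\bfm\cap\bM_\calL$ is one orbit of the stabilizer of $\gr\,A$ in $G$. This
stabilizer is connected, being the group of units of an algebra. So the set is non--empty and
irreducible. Its codimension in $\bM_\calL$ is $\crs(\bfm)-\sum a_ib_i$, since the orbit of
$\gr\,A$ among the graded maps has codimension $\sum a_ib_i$. The condition
$\Psi\in O_\bfm$ does not depend on $\phi,\psi$, and {\it (b)} and {\it (c)} follow.

We have also shown that the image of the differential of $A$, together with the tangent space
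of the orbit, contains all the maps which strictly raise the level. For {\it (a)} it remains
to see that $\calL\mapsto\gr\,A$ is transversal to the rank strata. This holds because
$S\to\pic^{d_0}(C)$ is smooth and $\mu_0$ is injective.
\end{proof}

\section{The stratifications of $\pic^{l'}$}\label{s:strat}

\subsection{The stratification according to the type}
The {\it type} of $\calL\in\pic^{l'}(\tX)$ is the type of its map $A$. It is intrinsic. For
finite $s<t$, the number $m_{st}$ is the rank of the differential from level $s$ to level $t$
in the spectral sequence of the filtration $\{\calL(-x_i)\}_i$. Furthermore
$$m_{s,\infty}=\dim H^0(\calL(-sC))/H^0(\calL(-(s+1)C)),\qquad
\textstyle\sum_tm_{-\infty,t}=h^1(\calL).$$
So the type determines $h^1(\calL)$, the Hilbert function of $H^0(\calL)$ with respect to $C$,
and the multiplicity of $C$ in the cycle of fixed components. Let $W(\bfm)$ be the set of the
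line bundles of type $\bfm$.

\begin{theorem}\label{th:types}
Let $\bfm$ be a type whose numbers (\ref{eq:ab}) satisfy $a_i-b_i=\chi_i$.

(a) For every $\tX$ whose triple lies in $\calU$, the set $W(\bfm)$ is non--empty if and only
if $\sum a_ib_i\leq g$.

For the generic analytic structure the following facts hold as well.

(b) A non--empty $W(\bfm)$ is smooth of pure codimension $\crs(\bfm)$. Locally, and up to
smooth factors, its closure is isomorphic to the matrix Schubert variety $\overline{O_\bfm}$.

(c) $W(\bfm)$ is irreducible if $\sum a_ib_i<g$, and it has $\mathfrak c(a)$ components if
$\sum a_ib_i=g$.
\end{theorem}

\begin{proof}
{\it (a)} Restriction to $C$ maps $W(\bfm)$ to $Y(a)$. By Proposition \ref{prop:trans}(c) the
image contains $Y(a)^\circ$. Now use Theorem \ref{th:curves}(c)--(d).

{\it (b)} By Proposition \ref{prop:trans}(a) each $A^{-1}(O_\bfm)$ is smooth. Apply generic
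smoothness to its projection to the space of the $\tau$'s. There are finitely many orbits and
charts, so for $\tau$ in a dense open set $A(\cdot,\cdot,\tau)$ is transversal to all the
orbits. This means that the morphism
\begin{equation}\label{eq:smooth}
G\times S\times\sfT\to\bM,\qquad(h,\calL,w)\mapsto h\cdot A(\calL,w,\tau),
\end{equation}
is smooth. Taking preimages under a smooth morphism commutes with closure, and
$S\times\sfT\to\pic^{l'}(\tX_\tau)$ is a submersion. This proves {\it (b)}.

{\it (c)} By Proposition \ref{prop:trans}(b), the part of $A^{-1}(O_\bfm)$ which lies over
$Y(a)\setminus Y(a)^\circ$ has codimension $>\crs(\bfm)$. The same is true for its fibre over a
general $\tau$. So by {\it (b)} the part of $W(\bfm)$ over $Y(a)^\circ$ is dense in $W(\bfm)$. It
has pure dimension, and by Proposition \ref{prop:trans}(c) it maps onto $Y(a)^\circ$ with
irreducible fibres of constant dimension. Hence $W(\bfm)$ and $Y(a)$ have the same number of
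components, and Theorem \ref{th:curves}(c) applies.
\end{proof}

\subsection{The stratification according to $h^1$}
An admissible pair determines a split type, by $m_{i,\infty}=a_i$ and $m_{-\infty,i}=b_i$. We
denote the corresponding stratum by $W(a,b)$. It consists of the line bundles $\calL$ such
that, for every $i$, one has $h^0(\calL_i)=a_i$ and all the sections of $\calL_i$ extend to
sections of $\calL(-x_i)$.

\begin{theorem}\label{th:main}
Let $(\tX,C)$ have rational shape and generic analytic structure, and let $l'\in-\calS'$.

(a) $W_{l',k}\neq\emptyset$ if and only if there is an admissible pair with $\sum_ib_i=k$.

(b) The strata $W(a,b)$ of these pairs are open in $W_{l',k}$, and their union is dense. So the
irreducible components of $\overline{W_{l',k}}$ are the closures of their components.

(c) $W(a,b)$ is smooth of pure dimension $p_g-\sum_{i\leq j}a_ib_j$. It is irreducible if
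$\sum_ia_ib_i<g$. If $\sum_ia_ib_i=g$, then the number of its components is
$$g!\,\prod_{i}\prod_{n=0}^{a_i-1}\frac{n!}{(b_i+n)!}\,.$$

(d) Each irreducible component of $\overline{W_{l',k}}$ is normal and Cohen--Macaulay, and has
rational singularities.

Part (a) holds for every $\tX$ whose triple lies in $\calU$.
\end{theorem}

\begin{proof}
If a pair is admissible, then $W(a,b)\neq\emptyset$ by Theorem \ref{th:types}(a). Conversely,
let $h^1(\calL)=k$. By Lemma \ref{lem:split} the map $A$ of $\calL$ lies in the closure of a
split orbit in $\bM(k)$. By semicontinuity the numbers of this orbit satisfy
$a_i\leq h^0(\calL_i)$ and $b_i\leq h^1(\calL_i)$. By Theorem \ref{th:curves}(c) they form an
admissible pair. This proves {\it (a)} and the last sentence.

Part {\it (b)} follows by pulling back Lemma \ref{lem:split} along the smooth morphism
(\ref{eq:smooth}). Parts {\it (c)} and {\it (d)} follow from Theorem \ref{th:types} and
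\ref{ss:linalg}.
\end{proof}

\begin{corollary}\label{cor:max}
Assume that the triple of $\tX$ lies in $\calU$. Put $k_0=\sum_i\max(0,-\chi_i)$. List the numbers
$$|\chi_i|+2n-1\qquad(i\geq0,\ n\geq1)$$
in increasing order, with repetitions. Let $\kappa$ be the largest integer such that the sum of
the first $\kappa$ of them is at most $g$. Then the values of $h^1$ on $\pic^{l'}(\tX)$ are
exactly $k_0,k_0+1,\ldots,k_0+\kappa$.
\end{corollary}

\begin{proof}
Put $n_i=\min(a_i,b_i)$. Then $\sum b_i=k_0+\sum n_i$, and
$a_ib_i=\sum_{n=1}^{n_i}(|\chi_i|+2n-1)$. Now use Theorem \ref{th:main}(a).
\end{proof}

\subsection{Examples}

\begin{example}
Let $C$ be a cuspidal curve with $g=1$ and $C^2=-1$, and attach to it a string of $m$ curves of
self--intersection $-2$. This is an elliptic graph, and generically $p_g=1$. For $l'=0$ one has
$\chi_i=\lfloor i/(m+1)\rfloor$. So $W_{0,1}$ consists of $m+1$ distinct points of
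$\pic^0(\tX)=\C$, one for each $i\leq m$. They play the role of the origin and of the
`wandering points' of \cite{NNIII}.
\end{example}

\begin{example}
Let $E=C$, $g=4$ and $C^2=-1$. If $C$ has four cusps, then the link is an integral homology
sphere, the $(-1)$--surgery along the connected sum of four trefoils. Generically
$p_g=4+2+1=7$. For $l'=0$ one has $\chi_i=i-3$, and $h^1$ takes the values $6$, $7$, $8$.

The stratum $W_{0,7}$ has seven components. In the notation of the last proof they correspond to
$n_i=1$ for one index $i=0,\ldots,6$, and their dimensions are $0,3,5,6,5,3,0$. The first one is
$\{\calO_{\tX}\}$. The stratum $W_{0,8}$ has eighteen components:
$$\begin{array}{l|cccccc}
\mbox{indices $i$, each taken $n_i$ times}&3,3&2,3&3,4&2,4&1,3&3,5\\ \hline
\sum a_ib_i&4&3&3&4&4&4\\
\mbox{dimension}&3&3&3&2&1&1\\
\mbox{number of components}&2&1&1&6&4&4
\end{array}$$
Along the two components of the first column, the closure of the six dimensional component of
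$W_{0,7}$ has transversally an ordinary double point. So, in contrast with the elliptic case, the
closures of the components need not be affine spaces, or even smooth.
\end{example}

\begin{bekezdes} {\bf Question.}
A filtration as in Lemma \ref{lem:xi}(a) exists for every almost rational graph, cf.\
\cite{NOSZ}, but the inequality of Lemma \ref{lem:xi}(b) fails in general. Does every non--empty
$W(\bfm)$ still have codimension $\crs(\bfm)$ for the generic analytic structure?
\end{bekezdes}

\end{document}
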